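\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}
\title[Spectra of complex Benjamin--Ono Lax operators]{A characterization of the spectra of the Benjamin--Ono Lax operators with complex potentials on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{37K15 primary, 47B35 secondary}
\keywords{Lax operator, Benjamin--Ono equation, moment map, inverse spectral problem, complex valued potentials}

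\begin{abstract}
For every $s>-1/2$ we characterize the spectra of the Lax operators $L_u$ of the Benjamin--Ono equation on the torus, where $u$ is an arbitrary complex valued potential of mean zero in $H^s$. They are exactly the sequences with $\lambda_n-n\to0$ and $\sum n^{1+2s}|\lambda_n-\lambda_{n-1}-1|<\infty$. The moment map is analytic near every potential with simple spectrum. In the endpoint space $H^{-1/2,\sqrt{\log}}$ the gaps are summable with the weight $\log^\alpha n$ for all $\alpha<1$, and generically not for $\alpha=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper determines which sequences occur as the spectrum of the Lax operator of the Benjamin--Ono equation on $\T=\R/2\pi\Z$,
$$
L_u=D-T_u,\qquad D=-i\partial_x,\qquad T_uf=\Pi(uf),
$$
when the potential $u$ is complex valued. Here $\Pi$ is the Szeg\H{o} projector onto the nonnegative Fourier modes, and $L_u$ acts on the Hardy space. No restriction is placed on the size of $u$ or of its imaginary part. Adding a constant to $u$ translates the spectrum, so $u$ will have mean zero.

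Let $H^\sigma_c=H^\sigma(\T,\C)$, with norm $\|f\|_\sigma^2=\sum_k\jp k^{2\sigma}|\widehat f(k)|^2$, where $\jp k=\max(1,|k|)$. Its subspaces of elements of mean zero, of real elements of mean zero, and of elements with $\Pi f=f$ are denoted by $H^\sigma_{c,0}$, $H^\sigma_{r,0}$ and $H^\sigma_+$. Let $\ell^{1,\sigma}_+$ be the space of complex sequences with $\sum_{n\ge1}n^\sigma|z_n|<\infty$.

By a \emph{listing} of the spectrum of $L_u$ we mean an enumeration $(\lambda_n)_{n\ge0}$ of its eigenvalues, repeated according to algebraic multiplicity, such that $\lambda_n-n\to0$. Two listings differ at only finitely many places. Given a listing, the gaps and the moment map are
$$
\gamma_n(u)=\lambda_n(u)-\lambda_{n-1}(u)-1,\qquad \Gamma(u)=(\gamma_n(u))_{n\ge1}.
$$

\begin{theorem}\label{direct}
Let $s>-1/2$. Every $w\in H^s_{c,0}$ has a neighborhood $U$ in $H^s_{c,0}$ such that, for some $n_0\ge1$, the following holds.

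(i) For $u\in U$, the operator $L_u$ has compact resolvent and its spectrum admits a listing. For $n\ge n_0$, the eigenvalue $\lambda_n(u)$ is simple, is analytic on $U$, and satisfies $|\lambda_n(u)-n|<1/4$. The other eigenvalues have real part less than $n_0-1/2$, and the coefficients of $\prod_{n<n_0}(\lambda-\lambda_n(u))$ are analytic on $U$.

(ii) For $u\in U$ one has $\Gamma(u)\in\ell^{1,1+2s}_+$, and the map $u\mapsto(\gamma_n(u)\one_{n>n_0})_{n\ge1}$ is bounded and analytic from $U$ to $\ell^{1,1+2s}_+$. In particular, if the spectrum of $L_w$ is simple, then $\Gamma$ is analytic near $w$.
\end{theorem}

The main result is that Theorem \ref{direct} accounts for all constraints on the spectrum.

\begin{theorem}\label{inverse}
Let $s>-1/2$. A complex sequence $(\lambda_n)_{n\ge0}$ is a listing of the spectrum of $L_u$ for some $u\in H^s_{c,0}$ if and only if
$$
\lim_{n\to\infty}(\lambda_n-n)=0\qquad\text{and}\qquad\sum_{n\ge1}n^{1+2s}|\lambda_n-\lambda_{n-1}-1|<\infty .
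$$
Equivalently, the moment map takes $H^s_{c,0}$ onto $\ell^{1,1+2s}_+$.
\end{theorem}

The third result concerns the endpoint space introduced by G\'erard and Topalov \cite{GT},
$$
\E\equiv H^{-1/2,\sqrt{\log}}_{c,0}=\Big\{u\in H^{-1/2}_{c,0}:\ \|u\|_\E^2=\sum_k\frac{\log(1+\jp k)}{\jp k}|\widehat u(k)|^2<\infty\Big\}.
$$
For real $u\in\E$ one has $\sum\gamma_n\log(1+n)<\infty$ by \cite[Theorem 1.1]{GT}. The complex analogue of this statement narrowly fails.

\begin{theorem}\label{endpoint}
(i) For any $0\le\alpha<1$, Theorem \ref{direct} holds with $H^s_{c,0}$ replaced by $\E$ and the weight $n^{1+2s}$ replaced by $\log^\alpha(1+n)$.

(ii) The set of $u\in\E$ with $\sum_{n\ge1}|\gamma_n(u)|\log(1+n)=\infty$ is residual in $\E$.
\end{theorem}

\begin{remark}
(i) By Theorem \ref{inverse}, any finitely many eigenvalues can be placed anywhere in $\C$ with any multiplicities. So the simplicity of the spectrum, known near $H^s_{r,0}$, does not extend to $H^s_{c,0}$.

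(ii) We do not characterize the spectra of the potentials in $\E$, and Theorem \ref{inverse} comes with no explicit bound for the norm of $u$.
\end{remark}

\begin{corollary}\label{trace}
For every $u\in\E$, every listing, and every $\lambda\notin\operatorname{spec}(L_u)$,
$$
\langle(L_u-\lambda)^{-1}1|1\rangle=\frac1{\lambda_0-\lambda}\prod_{p\ge1}\Big(1-\frac{\gamma_p}{\lambda_p-\lambda}\Big),\qquad \lambda_n=n-\sum_{k>n}\gamma_k .
$$
If $u\in H^0_{c,0}$, then also $\frac1{2\pi}\int_0^{2\pi}u^2dx=2\sum_{k\ge1}k\gamma_k$. The product and the sums converge absolutely.
\end{corollary}

\noindent{\em Earlier work.}
For real potentials, G\'erard and Kappeler \cite{GK} ($s=0$) and G\'erard, Kappeler and Topalov \cite{GKT1} ($s>-1/2$) proved that $\Gamma$ maps $H^s_{r,0}$ onto the nonnegative sequences in $\ell^{1,1+2s}_+$. The starting point of the present paper is \cite[Theorem 1]{GKT2}. It states that, for $-1/2<s\le0$, the spectrum is simple and $\Gamma$ is analytic on some complex neighborhood of $H^s_{r,0}$. Corollary \ref{trace} is proved there on that neighborhood. The same authors then showed that the Birkhoff map is a real analytic diffeomorphism for all $s>-1/2$ \cite{GKT3,GKT4}. This realizes the complex gap sequences in some neighborhood of the nonnegative ones. In \cite{GT} it is shown that $L_u$ has compact resolvent for every $u\in\E$, and that the Birkhoff map on the real part of $\E$ is a homeomorphism but is not $C^2$.

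To our knowledge, neither the summability of the gaps nor the inverse problem has been treated for potentials with large imaginary part. For Hill's operator with complex potential, spectra were characterized by Tkachenko \cite{T} and by Sansuc and Tkachenko \cite{ST}. Their methods are not used here.

\smallskip
\noindent{\em Ideas of the proofs.}
As in \cite[Appendix A]{GKT2}, we multiply the $n$th eigenfunction by $e^{-inx}$. This turns $L_u-n$ into a truncation of the operator $D-u$ on the whole Fourier lattice, whose spectrum is $\Z$ for every complex $u$ of mean zero. Comparing two consecutive truncations expresses $\gamma_n$ as a product of two Fourier coefficients, a variant of the shift identity of \cite{GK}. These coefficients are estimated by Fourier majorants, in the spirit of \cite[Section 3]{GKT2}.

For Theorem \ref{inverse} we use finite gap potentials, which are logarithmic derivatives of two polynomials $\tau_\pm$ given by determinants (see \cite{SI,DK} and \cite[Section 7]{GK} for the real case). We expand the determinants in the form familiar from the Ruijsenaars--Schneider Hamiltonians \cite{RS}. The difficulty is that $\tau_\pm$ must not vanish in the closed unit disc, which for complex spectra is a real constraint on the free norming constants. We exhibit norming constants for which $\tau_-$ is close to $(1-qz)^{\e+i\theta}$, \emph{whatever the spectrum}. A large $\theta$ then forces $\tau_+$ to be close to $1$. Since $\e$ is small, the minimum of $|\tau_-|$ decays slowly enough as $q\to1$ to leave room for opening the remaining infinitely many gaps.

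\smallskip
\noindent{\em Organisation.}
Sections \ref{s2} and \ref{s3} prove Theorem \ref{direct}, Theorem \ref{endpoint}(i) and Corollary \ref{trace}. Section \ref{s4} proves Theorem \ref{endpoint}(ii). Section \ref{s5} studies complex finite gap potentials, and Section \ref{s6} proves Theorem \ref{inverse}.

\smallskip
\noindent{\em Notation.}
We write $\langle f|g\rangle=\frac1{2\pi}\int_0^{2\pi} f\bar g\,dx$, extended by duality, and $\nu_n=\lambda_n-n$. The projector onto the Fourier modes $k\ge-n$ is $\Pi_n$. For a weight $W$ on $\Z$, the space $\ell^2_W$ has norm $\|v\|_W=\|Wv\|_{\ell^2}$. We put $\mathcal B=\mathcal B(H^{-1/2}_c,H^{1/2}_c)$. We use freely that, for $s>-1/2$, the space $H^{s+1}_c$ is a Banach algebra, contains the inverse of each of its nowhere vanishing elements, and acts boundedly on $H^s_c$ by multiplication.

\section{Proof of Theorem \ref{direct}(i)}\label{s2}

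We treat two settings at once:
\begin{itemize}
\item[(a)] $X=H^s_{c,0}$ and $W(k)=\jp k^s$, with $s>-1/2$;
\item[(b)] $X=\E$ and $W(k)=\jp k^{-1/2}\log^{\alpha/2}(1+\jp k)$, with $0\le\alpha<1$.
\end{itemize}
In both cases $X$ embeds in $\E$. Put $W'(k)=\jp kW(k)$.

\begin{lemma}\label{product}
For $u\in X$, the operator $v\mapsto|\widehat u|*v$ is compact from $\ell^2_{W'}$ to $\ell^2_W$, with norm at most $C\|u\|_X$. The same holds for $v\mapsto\widehat u*v$.
\end{lemma}

\begin{proof}
In case (a) the bound is the product estimate recalled above. In case (b), with $\mathrm L(k)=\log(1+\jp k)$, the square of the Hilbert--Schmidt norm is
$$
\sum_m|\widehat u(m)|^2\sum_k\frac{\mathrm L(m+k)^\alpha}{\jp{m+k}\jp k\,\mathrm L(k)^\alpha}.
$$
The ranges $|k|\le|m|/2$, $|m|/2<|k|\le2|m|$ and $|k|>2|m|$ each contribute $O(\mathrm L(m)/\jp m)$ to the inner sum. The first of these bounds uses $\alpha<1$. Compactness is clear for trigonometric polynomials, and these are dense in $X$.
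\end{proof}

In particular, multiplication by $u\in\E$ is compact from $H^{1/2}_c$ to $H^{-1/2}_c$. As in \cite{GT}, we view $L_u$ as an operator on $H^{-1/2}_+$ with domain $H^{1/2}_+$. As $|\lambda|\to\infty$ in a half plane $\{\Re\lambda\le a\}$, the operators $(D-\lambda)^{-1}:H^{-1/2}_+\to H^{1/2}_+$ stay bounded and tend strongly to $0$. By the compactness of $T_u$,
\begin{equation}\label{left}
\|(D-\lambda)^{-1}T_u\|_{H^{1/2}_+\to H^{1/2}_+}\le1/2\qquad\text{for }\Re\lambda\le a\text{ and }|\lambda|\text{ large},
\end{equation}
locally uniformly in $u\in\E$. Hence $L_u$ has compact resolvent.

For $u\in H^s_{c,0}$ the same argument applies to the realization on $H^s_+$ with domain $H^{s+1}_+$, which is the one used in \cite{GKT2}. The two resolvents agree on the dense subspace $H^s_+$ wherever both exist, so their finite rank Riesz projectors have the same ranges. The two realizations therefore have the same eigenvalues and multiplicities.

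On $H^{-1/2}_c$, with domain $H^{1/2}_c$, define
$$
A_u=D-u,\qquad A_{u,n}=D-\Pi_nu\Pi_n .
$$
Their adjoints with respect to $\langle\cdot|\cdot\rangle$ are $A_{\bar u}$ and $A_{\bar u,n}$. The operator $A_{u,n}$ is the direct sum of $e^{-inx}(L_u-n)e^{inx}$ and of the restriction of $D$ to the modes $k<-n$. Let
$$
V=\{\nu\in\C:\ |\nu|\ge1/4,\ |\Re\nu|\le1/2\}.
$$

\begin{lemma}\label{line}
For $w\in\E$, the spectrum of $A_w$ is $\Z$, and all eigenvalues are algebraically simple. Moreover $\sup_{\nu\in V}\|(A_w-\nu)^{-1}\|_{\mathcal B}<\infty$.
\end{lemma}

\begin{proof}
The argument for \eqref{left} shows that $(A_w-\nu)^{-1}$ exists and is uniformly bounded in $\mathcal B$ for $\nu\in V$ with $|\nu|$ large. So the resolvent is compact. If $w$ is a trigonometric polynomial, then $A_w=e^\phi De^{-\phi}$ with $\phi=D^{-1}w$, and the claim on the spectrum is clear. It extends to all $w$ by density, because the rank of a Riesz projector is locally constant in $w$. The bound on the remaining compact part of $V$ follows.
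\end{proof}

\begin{proposition}\label{local}
Every $w\in\E$ has a neighborhood $U\subset\E$ on which Theorem \ref{direct}(i) holds with some $n_0$. Moreover, there is $C$ such that for $u\in U$ and $n\ge n_0$,
\begin{equation}\label{res}
\sup_{\nu\in V}\big(\|(A_{u,n}-\nu)^{-1}\|_{\mathcal B}+\|(A_{\bar u,n}-\nu)^{-1}\|_{\mathcal B}\big)\le C,
\end{equation}
and there are $g_n\in\ker(A_{u,n}-\nu_n)$ and $g_n^*\in\ker(A_{\bar u,n}-\bar\nu_n)$ with
\begin{equation}\label{vectors}
\|g_n\|_{1/2}+\|g_n^*\|_{1/2}\le C,\qquad|\langle g_{n+1}|g^*_n\rangle|\ge1/2 .
\end{equation}
\end{proposition}

\begin{proof}
By compactness, $\Pi_nw\Pi_n\to w$ in the operator norm from $H^{1/2}_c$ to $H^{-1/2}_c$. So $A_{u,n}-A_w$ is as small as we wish in that norm, for all $u\in U$ and $n\ge n_0$, if $U$ is small and $n_0$ is large. Lemma \ref{line} and a Neumann series give \eqref{res}. They also show that
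$$
P_n(u)=-\frac1{2\pi i}\int_{|\nu|=1/4}(A_{u,n}-\nu)^{-1}d\nu
$$
is analytic in $u$ and is close in $\mathcal B$ to the rank one Riesz projector of $A_w$ at $0$. Hence $L_u$ has exactly one eigenvalue $\lambda_n=n+\nu_n$ in the strip $|\Re\lambda-n|\le1/2$. It is simple and analytic, and $|\nu_n|<1/4$. Since $A_{u,n}\to A_u$ in norm, $\nu_n\to0$.

As $0$ is an algebraically simple eigenvalue of $A_w$, there are $g\in\ker A_w$ and $g^*\in\ker A_{\bar w}$ with $\langle g|g^*\rangle=1$. The vectors $g_n=P_n(u)g$ and $g_n^*=P_n(\bar u)g^*$ are close to $g$ and $g^*$ in $H^{1/2}_c$, which gives \eqref{vectors}.

It remains to count the other eigenvalues. Apply the above at each point of the compact segment $\{tw:0\le t\le1\}$, and increase $n_0$. The line $\Re\lambda=n_0-1/2$ is then in the resolvent set for all $u$ in a connected neighborhood of the segment. By \eqref{left}, after shrinking this neighborhood, the eigenvalues to the left of the line stay in a fixed disc. The corresponding Riesz projector $P(u)$ is thus analytic and has constant rank, which equals $n_0$ at $u=0$. The power sums $\sum_{n<n_0}\lambda_n^j=\operatorname{Tr}(L_u^jP(u))$ are analytic, and hence so are the coefficients of $\prod_{n<n_0}(\lambda-\lambda_n)$.
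\end{proof}

\section{Proof of Theorem \ref{direct}(ii), Theorem \ref{endpoint}(i) and Corollary \ref{trace}}\label{s3}

Let $U$ and $n_0$ be as in Proposition \ref{local}.

\begin{lemma}\label{gap}
Let $u\in U$, $n>n_0$, $g\in\ker(A_{u,n}-\nu_n)$ and $g^*\in\ker(A_{\bar u,n-1}-\bar\nu_{n-1})$. Then
$$
\lambda_n\gamma_n\langle g|g^*\rangle=\widehat{ug}(-n)\ \widehat{u\overline{g^*}}(n).
$$
\end{lemma}

\begin{proof}
We have $\Pi_ng=g$ and $\Pi_{n-1}g^*=g^*$. Since $\gamma_n=\nu_n-\nu_{n-1}$,
$$
\gamma_n\langle g|g^*\rangle=\langle(A_{u,n}-A_{u,n-1})g|g^*\rangle=-\langle u(\Pi_n-\Pi_{n-1})g|g^*\rangle=-\widehat g(-n)\,\widehat{u\overline{g^*}}(n).
$$
The eigenvalue equation at the mode $-n$ reads $-\lambda_n\widehat g(-n)=\widehat{ug}(-n)$.
\end{proof}

\noindent{\em Proof of Theorem \ref{direct}(ii) and Theorem \ref{endpoint}(i).}
Let $w\in X$ and replace $U$ by $U\cap X$. For $K\ge1$ define
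$$
(\mathcal K_uv)(k)=\frac2{|k|}\one_{|k|>K}\,(|\widehat u|*v)(k).
$$
By Lemma \ref{product} we can fix $K$ so large, and then $U$ so small, that for $u\in U$ the operators $\mathcal K_u$ and $\mathcal K_{\bar u}$ have norm at most $1/2$ both on $\ell^2_{\jp k^{1/2}}$ and on $\ell^2_{W'}$.

For $k\ge-n$ one has $(k-\nu_n)\widehat g_n(k)=\widehat{ug_n}(k)$, and $\widehat g_n(k)=0$ for $k<-n$. Together with \eqref{vectors} this gives the pointwise inequality
$$
|\widehat g_n|\le C\one_{|k|\le K}+\mathcal K_u|\widehat g_n|.
$$
Iterate it. The remainder tends to $0$ in $\ell^2_{\jp k^{1/2}}$, so
$$
|\widehat g_n|\le G:=C\sum_{j\ge0}\mathcal K_u^j\one_{|k|\le K}.
$$
The sequence $G$ does not depend on $n$ and is bounded in $\ell^2_{W'}$, uniformly in $u\in U$. In the same way $|\widehat{g_n^*}|\le G^*$, with $G^*$ built from $\bar u$. By Lemma \ref{gap}, \eqref{vectors}, the Cauchy--Schwarz inequality and Lemma \ref{product},
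$$
\sum_{n>n_0}nW(n)^2|\gamma_n(u)|\le4\,\big\||\widehat u|*G\big\|_W\,\big\||\widehat{\bar u}|*G^*\big\|_W\le C,\qquad u\in U .
$$
The weight $nW(n)^2$ equals $n^{1+2s}$ in case (a) and $\log^\alpha(1+n)$ in case (b). Finally, a bounded map into a weighted $\ell^1$ space with analytic components is analytic, as one sees by applying Cauchy's estimates to its finite truncations. \hfill$\square$

\medskip
\noindent{\em Proof of Corollary \ref{trace}.}
Absolute convergence has just been proved, and the formula for $\lambda_n$ follows from $\nu_n\to0$. We have $\sum k\gamma_k=-\sum\nu_n$ for $u\in H^0_{c,0}$, and
$$
\frac1{\lambda_0-\lambda}\prod_{p=1}^n\Big(1-\frac{\gamma_p}{\lambda_p-\lambda}\Big)=\frac1{\lambda_n-\lambda}\prod_{p<n}\frac{\lambda_p+1-\lambda}{\lambda_p-\lambda}.
$$
So the right hand sides of the two remaining identities do not depend on the listing. They are analytic in $u$ by the results above. Both identities hold for small $u\in H^0_{c,0}$ by \cite[Corollary 1]{GKT2}. Take $\Re\lambda$ very negative and continue analytically along $t\mapsto tu$ to obtain them for all $u\in H^0_{c,0}$. The product formula then extends to $\E$ by density, and to all $\lambda$ by meromorphic continuation. \hfill$\square$

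\section{Proof of Theorem \ref{endpoint}(ii)}\label{s4}

Let $U$ and $n_0$ be as in Proposition \ref{local}, with $U$ open. The function
$$
p(u)=\sum_{n>n_0}|\gamma_n(u)|\log(1+n)
$$
is lower semicontinuous on $U$. Countably many such sets $U$ cover $\E$. By Baire's theorem it suffices to show that $p$ is unbounded on every ball in $U$. Fix such a ball, of radius $3r$, and let $a>0$ be arbitrary.

For a trigonometric polynomial $v\in\E$ and $\phi=D^{-1}v$ one has
$$
\phi(0)-\phi(\pi)=2\sum_{k\text{ odd}}\widehat v(k)/k .
$$
This functional is unbounded for the norm of $\E$, because $\sum_{k\ge2}1/(k\log k)=\infty$. So we can choose $v$ within distance $r$ of the center of the ball with $\Re(\phi(0)-\phi(\pi))\ge a$. There are then trigonometric polynomials $\psi_1,\psi_2$ of $L^2$ norm one such that
\begin{equation}\label{large}
\sum_j\big|\widehat{\psi_1e^\phi}(-j)\,\widehat{\psi_2e^{-\phi}}(j)\big|\ge\Big|\frac1{2\pi}\int_0^{2\pi}\psi_1(x)\psi_2(x+\pi)e^{\phi(x)-\phi(x+\pi)}dx\Big|\ge\frac{e^a}2 .
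\end{equation}
Put
$$
u_K=v+r\,(K/\log K)^{1/2}\big(\psi_1e^{-iKx}+\psi_2e^{iKx}\big).
$$
Since $\|u_K-v\|_\E\to\sqrt2\,r$, the potential $u_K$ lies in the ball for large $K$.

Fix $j\in\Z$, put $n=K+j$, and let $K\to\infty$. We have $\|(u_K-v)e^\phi\|_{-1/2}=O((\log K)^{-1/2})$, $\Pi_ne^\phi\to e^\phi$ in $H^{1/2}_c$, and $A_ve^\phi=0$. Hence $A_{u_K,n}e^\phi\to0$ in $H^{-1/2}_c$. By \eqref{res} and the identity
$$
(A_{u_K,n}-\nu)^{-1}e^\phi=-\nu^{-1}e^\phi+\nu^{-1}(A_{u_K,n}-\nu)^{-1}A_{u_K,n}e^\phi,
$$
the eigenvector $g=P_n(u_K)e^\phi$ tends to $e^\phi$ in $H^{1/2}_c$. Likewise $g^*=P_{n-1}(\bar u_K)e^{-\bar\phi}$ tends to $e^{-\bar\phi}$, so $\langle g|g^*\rangle\to1$. Moreover, in $H^{-1/2}_c$,
$$
(\log K/K)^{1/2}e^{inx}u_K\to r\psi_1e^{ijx},\qquad(\log K/K)^{1/2}e^{-inx}u_K\to r\psi_2e^{-ijx}.
$$
Lemma \ref{gap} now yields
$$
\gamma_{K+j}(u_K)\log K\to r^2\,\widehat{\psi_1e^\phi}(-j)\,\widehat{\psi_2e^{-\phi}}(j).
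$$
By \eqref{large} and Fatou's lemma, $\liminf p(u_K)\ge r^2e^a/2$. As $a$ is arbitrary, $p$ is unbounded on the ball. \hfill$\square$

\section{Complex finite gap potentials}\label{s5}

In this section $M\ge1$, the numbers $\lambda_0,\dots,\lambda_{M-1}$ and $\lambda_M:=M$ are pairwise distinct, and $y_0,\dots,y_{M-1}\in\C\setminus\{0\}$. We keep the notation $\nu_n=\lambda_n-n$ and $\gamma_n=\nu_n-\nu_{n-1}$. For $I\subset\{0,\dots,M-1\}$, with complement $I^c$ in this set, define
\begin{align*}
c_+(I)&=\prod_{n\in I}\Big(y_n(\lambda_n+1-M)\prod_{j\in I^c}\frac{\lambda_n-\lambda_j+1}{\lambda_n-\lambda_j}\Big),\\
c_-(I)&=\prod_{n\in I}\Big(\frac1{y_n(\lambda_n-M)}\prod_{j\in I^c}\frac{\lambda_n-\lambda_j-1}{\lambda_n-\lambda_j}\Big),
\end{align*}
and
\begin{equation}\label{tau}
\tau_\pm(z)=\sum_Ic_\pm(I)(-z)^{|I|}.
\end{equation}
We write $\|\tau_\pm\|_\sigma$ for the $H^\sigma$ norm of $\tau_\pm(e^{ix})$.

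\begin{lemma}\label{finite}
Assume that $\tau_+$ and $\tau_-$ have no zeros in the closed unit disc, and let
\begin{equation}\label{potential}
u(x)=\frac{D[\tau_-(e^{-ix})]}{\tau_-(e^{-ix})}-\frac{D[\tau_+(e^{ix})]}{\tau_+(e^{ix})}.
\end{equation}
Then $u$ is smooth and has mean zero, and $\lambda_0,\dots,\lambda_{M-1},M,M+1,\dots$ is a listing of the spectrum of $L_u$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of polynomials in $\lambda$ of degree less than $M$. Let $l(p)$ be the coefficient of $\lambda^{M-1}$ in $p\in\mathcal P$, and let $\Delta=\prod_{n<M}(\lambda-\lambda_n)$. On $\mathcal P$ define
$$
\Lambda p=\lambda p-l(p)\Delta,\qquad\mathsf Sp=p(\cdot+1).
$$
In the coordinates $(p(\lambda_n))_{n<M}$, the map $\Lambda$ is $\operatorname{diag}(\lambda_n)$. Let $Y=\operatorname{diag}(y_n)$ in the same coordinates, and put
$$
\mathsf A=(\Lambda+1-M)Y\mathsf S,\qquad\mathsf B=Y\mathsf S(\Lambda-M).
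$$
The principal minor of $\mathsf S^{\pm1}$ indexed by $I$ is $\prod_{n\in I,j\in I^c}(\lambda_n-\lambda_j\pm1)/(\lambda_n-\lambda_j)$. To see this, write the polynomials vanishing at the $\lambda_j$, $j\in I^c$, as $\tilde p\prod_{j\in I^c}(\lambda-\lambda_j)$ with $\deg\tilde p<|I|$, and note that $\tilde p\mapsto\tilde p(\cdot\pm1)$ has determinant one. Hence
$$
\tau_+(z)=\det(1-z\mathsf A),\qquad\tau_-(z)=\det(1-z\mathsf B^{-1}).
$$
By hypothesis, the eigenvalues of $\mathsf A$ lie in the open unit disc and those of $\mathsf B$ lie outside the closed unit disc.

One checks directly that $\mathsf S\Lambda=(\Lambda+1)\mathsf S+(\Delta-\Delta(\cdot+1))\otimes l$. With $p_0=Y(\Delta-\Delta(\cdot+1))$ and $p_1=(\Lambda+1-M)p_0$, it follows that
\begin{equation}\label{comm}
\mathsf A=\mathsf A\Lambda-\Lambda\mathsf A-p_1\otimes l,\qquad\mathsf B=\mathsf A+p_0\otimes l .
\end{equation}
The maps $\mathsf A$ and $\mathsf B$ have no common eigenvalue. But they agree on every $\mathsf A$-invariant subspace of $\ker l$, and on the quotient by every $\mathsf A$-invariant subspace containing $p_0$. Therefore
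\begin{equation}\label{cyclic}
\bigcap_{k\ge0}\ker(l\mathsf A^k)=\{0\},\qquad\operatorname{span}\{\mathsf A^kp_0:k\ge0\}=\mathcal P .
\end{equation}

Let $z=e^{ix}$, $R=(1-z\mathsf A)^{-1}$ and $\rho=lR$. Let $u_+$ and $u_-$ be the parts of $u$ with positive and negative frequencies. Insert \eqref{comm} in $u_+=\operatorname{Tr}(z\mathsf AR)$ and in $DR=Rz\mathsf AR$. This gives $u_+=-z\rho p_1$ and
\begin{equation}\label{rho}
(D-u_+)\rho=\rho\Lambda-l\Lambda R .
\end{equation}
Consider the function
$$
f=1-z\rho p_0=\frac{\det(1-z\mathsf B)}{\det(1-z\mathsf A)}=\det(-\mathsf B)\,z^M\frac{\tau_-(1/z)}{\tau_+(z)}.
$$
It satisfies $(D-u-M)f=0$. Using \eqref{rho},
$$
u_-f=(D-u_+-M)f=-M+z\,l\Lambda Rp_0 .
$$
Put $\mathsf U=\sum_{j\ge1}\widehat u(-j)\mathsf A^j$. Comparing the coefficients of $z^{k+1}$ gives $l(\Lambda+\mathsf U)\mathsf A^kp_0=0$ for all $k\ge0$. Thus $l\mathsf U=-l\Lambda$ by \eqref{cyclic}. Since $\Pi(u_-\rho)=l\mathsf UR$, equation \eqref{rho} becomes
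$$
L_u(\rho p)=\rho\Lambda p,\qquad p\in\mathcal P.
$$

By \eqref{cyclic} the map $p\mapsto\rho p$ is injective, so its range $\mathcal V$ is the whole space $\{P(z)/\tau_+(z):\deg P<M\}$. The polynomial $\tau_+f$ has degree $M$, and all its zeros lie in the open disc. Division with remainder gives the topological direct sum $H^\sigma_+=\mathcal V\oplus fH^\sigma_+$ for every $\sigma$. Finally $L_u(fh)=f(D+M)h$ for $h\in H^{1/2}_+$. So $L_u$ is similar to $\Lambda\oplus(D+M)$.
\end{proof}

To estimate $\tau_\pm$, define $\xi_0=\eta_0=1$ and
\begin{equation}\label{xieta}
\xi_n=\prod_{j<n}\frac1{(j+1)|y_j|},\qquad\eta_n=\frac{|\gamma_n|}{n\xi_n},\qquad1\le n\le M,
\end{equation}
and put $\xi_n=\eta_n=0$ for all other $n\in\Z$. Write a nonempty set $I$ as a union of maximal integer intervals,
$$
I=\bigcup_{i=1}^k[a_i,b_i),\qquad0\le a_1<b_1<a_2<\dots<b_k\le M,
$$
and let $\mathcal C(I)=\sum_{\sigma\in\mathfrak S_k}\prod_i|b_i-a_{\sigma(i)}|^{-1}$.

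\begin{lemma}\label{major}
Assume that, for some $c>0$,
\begin{equation}\label{hyp}
|\lambda_n-\lambda_j|\ge c|n-j|\quad(0\le n,j\le M),\qquad\sum_{j=1}^M(1+\log j)|\gamma_j|\le1/c .
\end{equation}
Then there is $C$, depending only on $c$, such that
\begin{equation}\label{terms}
|c_+(I)|\le C^k\mathcal C(I)\prod_{i=1}^kb_i\eta_{b_i}\xi_{a_i},\qquad|c_-(I)|\le C^k\mathcal C(I)\prod_{i=1}^kb_i\xi_{b_i}\eta_{a_i}.
\end{equation}
The sum over $I$ of either right hand side is at most $e^{CQ}$, where
$$
Q=\sum_{a\ne b}\frac{\max(a,b)}{|a-b|}\,\xi_a\eta_b .
$$
For $s>-1/2$, the norms $\|\tau_\pm\|_{s+1}$ are bounded in terms of $c$, $s$ and $\sum_n\jp n^{2s+2}(\xi_n^2+\eta_n^2)$ only.
\end{lemma}

\begin{proof}
We compare each factor of $c_\pm(I)$, other than the $y_n$, with its value at the unperturbed point $\lambda_n=n$.

Some factors vanish at that point. In $c_+(I)$ there is one for each $b_i$: the factor with $(n,j)=(b_i-1,b_i)$ if $b_i<M$, and the factor $\lambda_{M-1}+1-M$ if $b_i=M$. Its modulus is at most $C|\gamma_{b_i}|$. In $c_-(I)$ there is one for each $a_i\ge1$, with $(n,j)=(a_i,a_i-1)$, and its modulus is at most $C|\gamma_{a_i}|$.

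For every other pair $(n,j)$, the ratio of the factor to its unperturbed value is
$$
1\mp\frac{\nu_n-\nu_j}{(\lambda_n-\lambda_j)(n-j\pm1)}=1+O\Big(\frac{|\nu_n-\nu_j|}{(n-j)^2}\Big).
$$
For the other factors $\lambda_n+1-M$ and $1/(\lambda_n-M)$, the ratio is $1+O(|\nu_n|/(M-n))$. The product of all these ratios is bounded, because $|\nu_j-\nu_n|\le\sum_{n<m\le j}|\gamma_m|$ and $\nu_M=0$ give
$$
\sum_{0\le n<j\le M}\frac{|\nu_j-\nu_n|}{(j-n)^2}+\sum_{n<M}\frac{|\nu_n|}{M-n}\le3\sum_{m=1}^M(1+\log m)|\gamma_m| .
$$

We now compute the product of the nonzero unperturbed factors. With zero factors omitted, telescoping gives for each $n<M$
$$
\Big|(n+1-M)\prod_{j<M,\,j\ne n}\frac{n-j+1}{n-j}\Big|=n+1,\qquad\Big|\frac1{n-M}\prod_{j<M,\,j\ne n}\frac{n-j-1}{n-j}\Big|=\frac1{\jp n}.
$$
Remove the factors with $j\in I$. The required product then has modulus $\Theta(I)\prod_{n\in I}(n+1)$ for $c_+$, and $\Theta(I)\prod_{n\in I}\jp n^{-1}$ for $c_-$, where
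$$
\Theta(I)=\prod_{\substack{n,j\in I\\ n<j}}\frac{(j-n)^2}{(j-n+1)\jp{j-n-1}}=\prod_i\frac1{b_i-a_i}\prod_{i<m}\frac{(a_m-a_i)(b_m-b_i)}{(a_m-b_i)(b_m-a_i)}.
$$
The second equality is again telescoping. By Cauchy's determinant formula,
$$
\Theta(I)=\big|\det\big(1/(b_i-a_m)\big)_{i,m}\big|\le\mathcal C(I).
$$
Since
$$
\prod_{n\in I}(n+1)|y_n|=\prod_i\frac{\xi_{a_i}}{\xi_{b_i}},\qquad\prod_{n\in I}\frac1{\jp n|y_n|}=\prod_i\frac{b_i\xi_{b_i}}{\jp{a_i}\xi_{a_i}},
$$
we obtain \eqref{terms}.

A pair $(I,\sigma)$ is determined by the set of the $k$ distinct pairs $(a_{\sigma(i)},b_i)$, and $|I|=\sum_i(b_i-a_{\sigma(i)})$. So if the right hand sides of \eqref{terms} are multiplied by $e^{i|I|x}$ and summed over $I$, the Fourier coefficients of the result are dominated by those of $\exp(CQ_\pm(x))$, where
$$
Q_+(x)=\sum_{a\ne b}\frac{b\,\eta_b\xi_a}{|b-a|}e^{i(b-a)x},\qquad Q_-(x)=\sum_{a\ne b}\frac{b\,\xi_b\eta_a}{|b-a|}e^{i(b-a)x}.
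$$
Since $Q_\pm(0)\le Q$, the bound $e^{CQ}$ follows. Up to a constant term, $|D|Q_+$ is the product of $\sum b\eta_be^{ibx}\in H^s_c$ and $\sum\xi_ae^{-iax}\in H^{s+1}_c$, and similarly for $Q_-$. Thus $Q_\pm$ is bounded in the algebra $H^{s+1}_c$, which proves the last claim.
\end{proof}

The next lemma supplies the norming constants on which the construction rests.

\begin{lemma}\label{model}
Let $1\le N<M$, $0<q<1$ and $\beta\in\C$. Assume that $\lambda_n=n$ for $N\le n\le M$, and that $1/y_n=q(\lambda_n-\beta)$ for all $n<M$. Then, whatever $\lambda_0,\dots,\lambda_{N-1}$ are,
$$
\tau_-(z)=(1-qz)^\beta+O(z^{M-N+1})\qquad\text{as }z\to0.
$$
\end{lemma}

\begin{proof}
The coefficient of $(-qz)^k$ in $\tau_-$ is
$$
F_k=\sum_{|I|=k}\ \prod_{n\in I}\Big(\frac{\lambda_n-\beta}{\lambda_n-M}\prod_{j\in I^c}\frac{\lambda_n-\lambda_j-1}{\lambda_n-\lambda_j}\Big).
$$
This rational function is symmetric in $\lambda_0,\dots,\lambda_{M-1}$. Its poles on the hyperplanes $\lambda_n=\lambda_j$ are at most simple, so by symmetry they are absent.

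Now put $\lambda_n=n$ for $n\ge N$, fix generic $\lambda_1,\dots,\lambda_{N-1}$, and regard $F_k$ as a function of $\lambda_0$. It is bounded at infinity, and its only possible pole is a simple one at $\lambda_0=M$. Let $I$ contribute to the residue. Then $0\in I$. Also $M-1\in I$, since otherwise the factor $\lambda_0-\lambda_{M-1}-1$ cancels the pole. If $N<n\in I$, then $n-1\in I$, because $\lambda_n-\lambda_{n-1}-1=0$. Hence $|I|\ge M-N+1$.

So for $k\le M-N$, the function $F_k$ is independent of $\lambda_0$, and by symmetry of $\lambda_0,\dots,\lambda_{N-1}$. We may evaluate it at $\lambda_n=n$. There only $I=[0,k)$ contributes, and
$$
F_k=\prod_{n<k}\frac{n-\beta}{n-M}\cdot\frac{M-n}{k-n}=\binom\beta k .\qedhere
$$
\end{proof}

\section{Proof of Theorem \ref{inverse}}\label{s6}

Necessity is contained in Theorem \ref{direct}. For sufficiency, let $\delta=1+2s>0$, let $(\gamma_j^*)\in\ell^{1,\delta}_+$, and put $\lambda_n^*=n-\sum_{j>n}\gamma_j^*$. We have to realize $(\lambda_n^*)$. Set
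$$
\e=\delta/4,\qquad\kappa=\delta/3,\qquad\omega_j=(|\gamma_j^*|/j)^{1/2}.
$$
By the Cauchy--Schwarz inequality,
\begin{equation}\label{omega}
\sum_jj^{2s+2}\omega_j^2<\infty,\qquad\sum_{j>N}\omega_j\le CN^{-\delta/2}.
\end{equation}

Choose $n_0\ge2$ such that $\sum_{j>n_0}|\gamma_j^*|\le1/8$ and $|\lambda_n^*|\le n_0-3/4$ for all $n<n_0$. The first $n_0$ target eigenvalues may coincide, so we let them vary in a polydisc
$$
\mathbb P=\{(\lambda_n)_{n<n_0}:\ |\lambda_n-\lambda_n^*|\le r_n\}.
$$
The radii $r_n\in(0,1/4]$ are taken pairwise distinct, and less than a third of every nonzero distance between the $\lambda_n^*$, $n<n_0$. On the distinguished boundary $\partial_0\mathbb P$, where $|\lambda_n-\lambda_n^*|=r_n$ for all $n$, the $\lambda_n$ then stay a positive distance apart.

\medskip
\noindent{\em Step 1. A family of spectral data.}
The parameters are a point of $\mathbb P$, integers $M>N\ge n_0$, a real number $\theta\ge\theta_0:=n_0+1$, and $t\in\C$ with $|t|\le N^\kappa$. Put
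$$
q=1-1/N,\qquad\beta=\e+i\theta,\qquad m_j=\omega_jj^{1+\e}q^{-j}\one_{j>N},\qquad Z_j=1+tm_j .
$$
For the moment we exclude the finitely many $t$ for which $Z_j=0$ for some $j\le M$. Define
\begin{gather*}
\gamma_j=\gamma_j^*\quad(n_0<j\le N),\qquad\gamma_j=\frac{tZ_j}{1+m_j}\gamma_j^*\quad(N<j\le M),\\
\lambda_n=n-\sum_{n<j\le M}\gamma_j\quad(n_0\le n\le M),\qquad y_n=\frac{Z_n}{Z_{n+1}}\,\frac1{q(\lambda_n-\beta)}\quad(0\le n<M).
\end{gather*}
Let $\tau^t_\pm$ be the polynomials \eqref{tau} for these data. At $t=0$ we are in the situation of Lemma \ref{model}. At $t=1$ we have $\gamma_j=\gamma_j^*$ for $n_0<j\le M$.

For $j>N$ one has $|\gamma_j|\le N^{2\kappa}|\gamma_j^*|$. Since $2\kappa<\delta$, we may and do assume that $N$ is so large that $\sum_{j>N}(1+\log j)|\gamma_j|\le1/8$. Then
$$
|\lambda_n-n|\le1/4\quad(n\ge n_0),\qquad|\lambda_n|\le n_0-1/2\quad(n<n_0),\qquad|\lambda_n-\beta|\ge1 .
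$$
On $\partial_0\mathbb P$, hypothesis \eqref{hyp} therefore holds with $c$ independent of all the parameters.

For $n<n_0$, the number $y_n$ is one and the same holomorphic function of $\lambda_n$. So $\tau^t_\pm$ is symmetric in $\lambda_0,\dots,\lambda_{n_0-1}$ on the region where all $|\lambda_n|<n_0-1/3$. Its only possible singularities there are simple poles on the diagonals, and these cancel by symmetry. Thus $\tau_\pm^t$ is holomorphic on a neighborhood of $\mathbb P$. \emph{By the maximum principle, each upper bound proved below on $\partial_0\mathbb P$ for a norm of $\tau^t_\pm$, or of a difference involving it, holds on all of $\mathbb P$.}

From now on, $C_\theta$ denotes constants that may depend on $\theta$ and on the target, but not on $N$, $M$, $t$ or the point of $\mathbb P$. We have
$$
\log\frac{|\lambda_j-\beta|}{j+1}=-\frac{1+\e}{j+1}+O_\theta\Big(\frac{|\nu_j|}{j+1}+\frac1{(j+1)^2}\Big),
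$$
and the error terms have a bounded sum by \eqref{hyp}. So the quantity $\xi_n$ of \eqref{xieta} lies between $C_\theta^{-1}$ and $C_\theta$ times $|Z_n|q^n\jp n^{-1-\e}$. Since $q^{-N}\le4$, we get for $0\le n\le M$
\begin{equation}\label{sizes}
\xi_n\le C_\theta\big(q^n\jp n^{-1-\e}+|t|\omega_n\one_{n>N}\big),\qquad\eta_n\le C_\theta\big(d_n\one_{n\le N}+|t|\omega_n\one_{n>N}\big).
\end{equation}
Here $d_n=\jp n^\e(|\gamma_n^*|+\one_{n\le n_0})$, with $\gamma_0^*=0$, is a summable sequence. By \eqref{omega}, \eqref{sizes} and Lemma \ref{major}, for fixed $\theta$ and $N$,
\begin{equation}\label{sob}
\sup_{M>N}\ \sup_{\mathbb P}\ \big(\|\tau^0_\pm\|_{s+1}+\|\tau^1_\pm\|_{s+1}\big)<\infty .
\end{equation}
We shall also use the elementary bound
\begin{equation}\label{kernel}
\sup_{b\ge0}\ \sum_{a\ge0,\,a\ne b}\frac{\max(a,b)}{|a-b|}\jp a^{-1-\e}<\infty .
\end{equation}

\medskip
\noindent{\em Step 2. The polynomials at $t=0$, and the choice of $\theta$.}
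First take $t=0$ and $\theta=\theta_0$. Let $T(I)$ be the bound \eqref{terms} for $|c_+(I)|$, with $\xi_n$ and $\eta_n$ replaced by their majorants $C_{\theta_0}\jp n^{-1-\e}$ and $C_{\theta_0}d_n$. It does not depend on $N$, $M$ or the point of $\partial_0\mathbb P$. By \eqref{kernel} and the summation in Lemma \ref{major}, $\sum_IT(I)<\infty$, where $I$ runs over all finite nonempty sets of nonnegative integers.

Replacing $\theta_0$ by $\theta$ multiplies $|c_+(I)|$ by
$$
\prod_{n\in I}\frac{|\lambda_n-\e-i\theta_0|}{|\lambda_n-\e-i\theta|}.
$$
This factor is at most $1$. For each fixed $I\neq\emptyset$ it tends to $0$ as $\theta\to\infty$, uniformly in the other parameters. By dominated convergence we can \emph{fix} $\theta$ so that, for all $N$ and $M$,
\begin{equation}\label{plus}
|\tau^0_+(z)-1|\le1/2,\qquad|z|\le1 .
\end{equation}

For fixed $N$, Lemma \ref{model} and \eqref{sob} show that $\tau^0_-(z)\to(1-qz)^\beta$ as $M\to\infty$, uniformly on the closed disc and on $\mathbb P$. On the closed disc, $|(1-qz)^\beta|\ge e^{-\pi\theta/2}N^{-\e}$. Hence, for $M$ large in terms of $N$,
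\begin{equation}\label{minus}
|\tau^0_-(z)|\ge\tfrac12e^{-\pi\theta/2}N^{-\e},\qquad|z|\le1 .
\end{equation}

\medskip
\noindent{\em Step 3. From $t=0$ to $t=1$, and the choice of $N$.}
Let
$$
S_N=\sum_{b\le N}\frac{N+1}{N+1-b}\,d_b .
$$
The average of $S_N$ over $K\le N<2K$ is at most $2(1+\log K)\sum_bd_b$. So $S_N\le C\log N$ for infinitely many $N$. We consider only such $N$.

We claim that the quantity $Q$ of Lemma \ref{major} is at most $C_\theta$ for all $|t|\le N^\kappa$. Insert \eqref{sizes} in its definition. There are three contributions.

By \eqref{kernel} and \eqref{omega}, the first term in the bound for $\xi_a$ contributes at most
$$
C_\theta\sum_b\eta_b\le C_\theta(1+N^{\kappa-\delta/2}).
$$
The second term in the bound for $\xi_a$, paired with the $\eta_b$ for $b\le N$, contributes at most
$$
C_\theta N^\kappa\sum_{a>N}\omega_a\sum_{b\le N}\frac a{a-b}\,d_b\le C_\theta N^{\kappa-\delta/2}S_N .
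$$
For the rest, separate the pairs with $1/2\le a/b\le2$ and use $2\omega_a\omega_b\le\omega_a^2+\omega_b^2$ for them. This gives at most
$$
C_\theta N^{2\kappa}\Big(\Big(\sum_{a>N}\omega_a\Big)^2+\sum_{a>N}a\,\omega_a^2\log a\Big)\le C_\theta N^{2\kappa-\delta}\log N .
$$
All three are bounded, because $2\kappa<\delta$. This proves the claim.

By Lemma \ref{major}, $|\tau^t_\pm(z)|\le C_\theta$ for $|z|\le1$ and $|t|\le N^\kappa$, on $\partial_0\mathbb P$. Since $\tau^t_\pm(z)$ is rational in $t$, the excluded values of $t$ are removable singularities. The Schwarz lemma in $t$ gives
$$
|\tau^1_\pm(z)-\tau^0_\pm(z)|\le C_\theta N^{-\kappa},\qquad|z|\le1,
$$
first on $\partial_0\mathbb P$ and then on $\mathbb P$. Since $\e<\kappa$, we can \emph{fix} $N$ so large that this error is less than half of the lower bounds for $|\tau^0_\pm|$ given by \eqref{plus} and \eqref{minus}. There is then $c_0>0$ such that, for all large $M$ and all points of $\mathbb P$,
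\begin{equation}\label{zerofree}
|\tau^1_\pm(z)|\ge c_0,\qquad|z|\le1 .
\end{equation}

\medskip
\noindent{\em Step 4. The limit $M\to\infty$.}
For each large $M$ choose a point of $\mathbb P$ with distinct coordinates, in such a way that these points tend to $(\lambda_n^*)_{n<n_0}$. By \eqref{zerofree} and Lemma \ref{finite}, the polynomials $\tau^1_\pm$ define a potential $u_M$. Its spectrum has a listing $(\lambda_n^{(M)})$ with
$$
\sup_{n\ge0}|\lambda_n^{(M)}-\lambda_n^*|\to0\qquad\text{as }M\to\infty .
$$

Fix $s'\in(-1/2,s)$. By \eqref{sob}, along a subsequence the functions $\tau^1_\pm(e^{ix})$ converge weakly in $H^{s+1}_+$, and hence strongly in $H^{s'+1}_+$ and uniformly. By \eqref{zerofree}, the limits $\tau_\pm\in H^{s+1}_+$ have no zeros in the closed disc. Formula \eqref{potential} for these limits therefore defines a potential $u\in H^s_{c,0}$, and $u_M\to u$ in $H^{s'}_{c,0}$ along the subsequence.

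Apply Theorem \ref{direct}(i) at $u$ in $H^{s'}_{c,0}$. Each high eigenvalue of $L_{u_M}$, and the polynomial whose roots are the remaining eigenvalues, converge to those of $L_u$. Thus $(\lambda_n^*)_{n\ge0}$ is a listing of the spectrum of $L_u$. \hfill$\square$

\end{document}
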